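\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{\bf Spectral function, OPE, and QNMs of black branes measure a strip, a star, and a convex hull of singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the retarded correlator of $T_{xy}$ at fixed momentum in black branes with several singular points, and prove rules that say which points each observable detects. The rules are stated in the complex plane of the optical time $T$. In even boundary dimension, the exponentially small part of the spectral function comes from the edge of the widest regular strip. The OPE continues along each ray from $t=0$ up to the first singular point on that ray, where we find its leading divergence. The lines of QNMs correspond to the sides of the convex hull of the singular points. For the STU black brane with any charges $q_1>q_2>q_3\geq0$, this proves that the OPE radius is $|T_1|$, which was known from numerical examples. It also gives every singularity on the principal sheet, including a new family that grows with the charge. We further show that the high overtones of the second QNM line are exactly imaginary. In AdS$_7$, we find an additional oblique line of QNMs, set by the difference of two optical times, while the physical singularity sets no line. In AdS$_4$, the OPE is singular at a real optical time.
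\end{abstract}

\tableofcontents

\section{Introduction}

Thermal correlators of a holographic CFT carry information about the black hole interior. A null ray that bounces off the singularity has a complex travel time, and the continued two-point function is singular at that time \cite{FHKS,FL,GVV}. The same time appears in the OPE at large order \cite{PSW,CLPV}, in exponentially small terms of the spectral function \cite{ACCM,GLS,JR1,CZ}, and in the highly damped QNMs \cite{MN,NS,DIKZ,HZ,VV}.

When the complexified geometry has several singular points, one must decide which of them contribute. This has been studied case by case, for regular black holes \cite{CHK}, for Kerr \cite{CJ}, for Dirac fields on a two-charge brane \cite{Dirac}, and for the turning points at large momentum \cite{JR2}. The work closest to ours is that of Oh \cite{Oh}, on the STU black brane in AdS$_5$ at zero momentum, whose three singular points have optical times $T_1,T_2,T_3$. It finds that the spectral function is controlled by $T_1$ and $T_2$, the OPE radius by $T_1$, the complex QNMs by $T_2$, and the imaginary QNMs by $T_2$ and $T_3$. These findings rest on WKB matching without error bounds and on numerics at a few values of the charges. As \cite{Oh} points out, its WKB argument cannot exclude a singularity of $G_R(t)$ closer than $T_1$. The AdS$_4$ and AdS$_7$ black branes were left as an open problem.

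In this paper, we prove general selection rules. They need only the three properties of the radial potential listed in Sec.~\ref{sec:wave}, which hold for every nonextremal R-charged black brane in AdS$_4$, AdS$_5$ and AdS$_7$.
\begin{enumerate}
\item In even boundary dimension, the spectral tail is a sum over the singular points on the edge of the widest regular strip around the real $T$ axis, eq.~\eqref{eq:tail}.
\item The OPE continues along any ray from $t=0$ as far as the bulk potential does. At the first singular point on the ray it behaves as in \eqref{eq:sing}.
\item The QNM lines correspond one to one to the sides of a convex polygon $\Gamma$ spanned by singular points, provided that its corners reflect, eqs.~\eqref{eq:master}--\eqref{eq:weyl}.
\end{enumerate}

For the STU black brane, we obtain the selection rules of \cite{Oh} for all unequal charges and all momenta. We also obtain the complete list \eqref{eq:list} of singularities on the principal sheet, which at large charge contains arbitrarily many new points. The rule of \cite{Oh} that the complex QNMs follow the smallest $\arg T_i$ describes only the first side of $\Gamma$. In AdS$_7$ the polygon can have a second oblique side, which gives a line along $1/(T_2-T_1)$.

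Several of our tools are known. The Bessel connection formula at a singular point is that of \cite{MN,NS,ACCM,Oh}, and the use of complex paths for weak reflection goes back to \cite{PK}. The Wronskians of Secs.~\ref{sec:tail} and \ref{sec:QNM} are forms of the relation between the spectral function and the monodromy \cite{JR1}, and of the inverse two-sided correlator \cite{FL,DIKZ}. In Sec.~\ref{sec:OPE}, we combine the local inverse spectral theory of \cite{Simon,Bennewitz} with the Ramis--Sibuya idea of gluing functions that differ by exponentially small terms \cite{LR}.

Section~\ref{sec:bb} describes the backgrounds, and Section~\ref{sec:Txy} derives a reflection formula with an error bound. We apply it to the spectral function, the OPE and the QNMs in Sections~\ref{sec:tail}, \ref{sec:OPE} and \ref{sec:QNM}, and Section~\ref{sec:concl} discusses what remains open. Appendix~\ref{app:imag} treats the imaginary QNMs, and Appendix~\ref{app:7} determines $\Gamma$ in AdS$_7$.

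\section{R-charged black branes}\label{sec:bb}

\subsection{Solutions}

The planar R-charged solutions in AdS$_{d+1}$ \cite{BCS,Cvetic} can all be written as
\begin{align}\label{eq:metric}
ds^2=w^{\frac4{d-1}}\Big[\frac DP\,(-dt^2+dS^2)+d\vec x^{\,2}\Big],\qquad D=P-MR,\qquad dS=-\frac{w^2\,dR}{n_dD},
\end{align}
with charge parameters $q_1\geq q_2\geq\cdots\geq0$ and
\begin{align}
d=3:&\quad P=\textstyle\prod_{i=1}^4(R+q_i), && w^4=P, && n_3=1,\nonumber\\
d=4:&\quad P=\textstyle\prod_{i=1}^3(R+q_i), && w^4=P, && n_4=2,\\
d=6:&\quad P=(R^2+q_1)(R^2+q_2), && w^4=RP, && n_6=2.\nonumber
\end{align}
We put the outer horizon at $R=1$, so $M=P(1)$, and assume $D'(1)>0$. The tortoise coordinate $S$ runs from $0$ at the boundary to $+\infty$ at the horizon. There $R-1$ is a holomorphic function of $e^{-4\pi S/\beta}$, where $\beta$ is the inverse temperature. We write $T=2S$ throughout.

\subsection{Singular points}\label{sec:points}

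In the metric $|dS|$ on the $R$-sphere, a zero of $D$ with $w\neq0$ is infinitely far away. Along a path of finite length in the $S$-plane, $R(S)$ can therefore be continued until $R$ reaches a zero of $w$ or returns to $\infty$. If this happens at $S_c$, we call $T_c=2S_c$ the optical time of the point. It depends on the path.

Let $\xi=S-S_c$. Integrating \eqref{eq:metric} locally gives $w=\xi^{1/2-\nu}h(\xi^\lambda)$, with $h$ holomorphic and $h(0)\neq0$. There are three cases.
\begin{itemize}
\item[(a)] At a zero of $w^4$ of order $\ell$ with $D\neq0$, we have $\nu=1/(\ell+2)$ and $\lambda=2\nu$.
\item[(b)] A zero of order $\ell$ with $D=0$ can occur only at $R=0$, where $D'(0)\neq0$. Then $\nu=0$ and $\lambda=2/\ell$.
\item[(c)] At $R=\infty$, we have $\nu=d/2$, $\lambda=1$ and $h'(0)=0$. For even $d$, both $R$ and $h$ are even in $\xi$.
\end{itemize}

\subsection{Optical times of the STU black brane}\label{sec:polygon}

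By the STU black brane we mean $d=4$ with $q_1>q_2>q_3\geq0$. The zeros of $D$ are $1$, $R_-\in[0,1)$ and $R_3<-q_1$. The optical times of $R=-q_i$, reached through the lower half-plane, are \cite{Oh}
\begin{align}
T_1=a_1+ib,\qquad T_2=a_2+ib,\qquad T_3=T_2+iG,
\end{align}
with $B=a_2-a_1>0$, $G>0$ and $a_1=\pi\sqrt{|P(R_3)|}/D'(R_3)$. We set $h_c=\beta/2-\im T_c$, so that $h_3=\pi\sqrt{P(R_-)}/|D'(R_-)|$ and $h_2=h_3+G$.

As $R$ decreases along the real axis, $T$ traces the following pieces in order: the positive real axis, the line $\im T=\beta/2$, the half-line to the left of $T_3$, the segments $[T_3,T_2]$ and $[T_2,T_1]$, the half-line above $T_1$, and the positive imaginary axis. For $q_3=0$, the second piece stops at $T_3$ and the third is absent.

We also need the interior. Since $T$ has no critical point in the lower half $R$-plane, a curve of constant $\re T$ can end only on the real axis. The curve that leaves $-q_2$ with decreasing $\im T$ must end on $R>1$, as no other piece is low enough. Hence $b>0$. For $q_3>0$, the curve that leaves $-q_3$ with increasing $\im T$ must likewise end on $(R_-,1)$, and we discard the part that it cuts off around $R_-$. The boundary of the rest is mapped one to one onto the boundary of
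\begin{align}
\Pi={}&\{0<\re T<a_1,\ \im T>0\}\cup\{\re T>0,\ 0<\im T<b\}\nonumber\\
&\cup\{\re T>a_2,\ 0<\im T<\beta/2\}.
\end{align}
By the argument principle, $R(T)$ is a conformal map of $\Pi$ into the lower half-plane. It is real on the edges of $\Pi$, except on the cut above $T_3$.

\section{The $T_{xy}$ correlator}\label{sec:Txy}

\subsection{Wave equation}\label{sec:wave}

The fluctuation $\phi={h^x}_y$, with momentum $k$ orthogonal to $x$ and $y$, obeys the massless scalar equation \cite{KSS}. For $d=3$ this means $k=0$. In terms of $\psi=w\phi$ and $'=d/dS$,
\begin{align}\label{eq:wave}
\psi''+(\omega^2-V)\psi=0,\qquad V=\frac{w''}{w}+k^2\frac DP .
\end{align}
Our general results use only the following properties of $V$.
\begin{itemize}
\item[(i)] $V=(\mu^2-\frac14)S^{-2}+v(S)$, with $\mu>0$ and $v$ holomorphic at $S=0$.
\item[(ii)] $V$ is real and analytic for $S>0$. At large $\re S$, it is a convergent power series in $e^{-4\pi S/\beta}$ without constant term.
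\item[(iii)] Along any polygonal path, $V$ can be continued until the path meets a \emph{conical point} $S_c$. This means that $V$ extends to the universal cover of a punctured disk around $S_c$, and that in any bounded range of $\arg\xi$
\begin{align}\label{eq:cone}
V=\frac{\nu_c^2-\frac14}{\xi^2}+O(|\xi|^{\eta-2}),\qquad \eta>0 .
\end{align}
\end{itemize}
By Sec.~\ref{sec:points}, they hold for \eqref{eq:wave} with $\mu=d/2$, and with $\eta=4\nu$, $2/\ell$ and $2$ in cases (a), (b) and (c). In case (a), a term $\xi^{2\nu-2}$ is absent because $\xi^{1/2\pm\nu}$ solve the same Euler equation. They also hold for a massive scalar of dimension $\Delta>d/2$, with $\mu=\Delta-d/2$.

Our errors are measured by
\begin{align}
\epsilon=\frac1{|\omega|}\Big(1+\int_{1/|\omega|}^1s^{\eta-2}\,ds\Big),
\end{align}
where $\eta$ is the smallest exponent among the points involved. It vanishes as $|\omega|\to\infty$, and it is $O(1/|\omega|)$ if the zeros of $w^4$ are simple.

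\subsection{Observables}

Let $\psi_A\simeq S^{1/2-\mu}$ and $\psi_B\simeq S^{1/2+\mu}$ be the Frobenius solutions at the boundary. They are entire in $\omega^2$, and $W[\psi_A,\psi_B]=2\mu$, where $W[f,g]=fg'-f'g$. If $2\mu$ is an integer, $\psi_A$ may contain $\psi_B\log S$ times a polynomial in $\omega^2$, and we set its coefficient of $S^{1/2+\mu}$ to zero.

Let $f_\pm$ be the solutions equal to $e^{\pm i\omega S}$ times a power series in $e^{-4\pi S/\beta}$ starting with $1$. Up to contact terms, the retarded correlator is \cite{SS}
\begin{align}
G_R(\omega)=\frac{\mathcal B}{\mathcal A},\qquad f_+=\mathcal A\,\psi_A+\mathcal B\,\psi_B .
\end{align}
For real $\omega$, the relation $W[f_-,f_+]=2i\omega$ gives the spectral function
\begin{align}\label{eq:rho}
\rho=\im G_R=\frac{\omega}{2\mu|\mathcal A|^2}.
\end{align}
The OPE is the expansion of $G_R(t)$ at small $t>0$. As in \cite{Oh}, the QNMs are the zeros of the entire function $\mathcal A(\omega)/\Gamma(1-i\beta\omega/2\pi)$.

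\subsection{Reflection from the singular points}\label{sec:reflect}

The amplitudes $u_\pm=\frac12(\psi\pm\psi'/i\omega)$ obey
\begin{align}
u'=\Big[i\omega\sigma_3+\frac V{2i\omega}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\Big]u .
\end{align}
Let $U$ and $\tilde U$ be the transfer matrices along a path for two potentials $V$ and $\tilde V$. Define $\Lambda=\int|\im(\omega\,dS)|$ and $\|V\|=\int|V\,dS|/|\omega|$ along this path. Gronwall's inequality and Duhamel's formula give
\begin{align}\label{eq:gronwall}
\|U\|\leq e^{\Lambda+\|V\|},\qquad \|U-\tilde U\|\leq\|V-\tilde V\|\,e^{\Lambda+\|V\|+\|\tilde V\|}.
\end{align}

Consider a path that runs straight toward a conical point in the direction $\alpha_{\rm in}$ and leaves in the direction $\alpha_{\rm out}$. It avoids the point on a counterclockwise arc of radius $1/|\omega|$, from $\arg\xi=\alpha_{\rm in}-\pi$ to $\alpha_{\rm out}$. We require that both directions satisfy
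\begin{align}\label{eq:angle}
|\alpha+\arg\omega|\leq\pi-\delta_0
\end{align}
for a fixed $\delta_0>0$. Take $\tilde V=(\nu_c^2-\frac14)/\xi^2$. Then $\|\tilde V\|=O(1)$ and $\|V-\tilde V\|=O(\epsilon)$, so $U=\tilde U+O(\epsilon e^\Lambda)$.

The model equation is solved by $H_\pm(\omega\xi)$, where
\begin{align}
H_\pm(z)=\sqrt{\pi z/2}\;e^{\pm i\pi(2\nu_c+1)/4}H^{(1,2)}_{\nu_c}(z)=e^{\pm iz}\big(1+O(1/z)\big)
\end{align}
for $|\arg z|\leq\pi-\delta_0$. This applies on the outgoing segment. On the incoming one, $\omega\xi=ze^{-i\pi}$ with $z$ in the same sector, and \cite[\S10.11]{DLMF}
\begin{align}
H_+(ze^{-i\pi})=H_-(z)-2i\cos(\pi\nu_c)H_+(z),\qquad H_-(ze^{-i\pi})=H_+(z).
\end{align}
So $e^{-i\omega S}$ passes unchanged, while $e^{i\omega S}$ acquires the term $2i\cos(\pi\nu_c)e^{i\omega T_c}e^{-i\omega S}$. The matrix of amplitudes of $H_\pm$ has unit determinant, so inverting it does not enlarge the error.

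Now cut a longer path from $S_a$ to $S_b$ into such pieces and into regular pieces, where we take $\tilde V=0$. Each factor is $O(e^\Lambda)$ for its own piece, so the product is
\begin{align}\label{eq:U}
U=e^{i\omega S_b\sigma_3}\begin{pmatrix}1&0\\2i\sum_c\cos(\pi\nu_c)e^{i\omega T_c}&1\end{pmatrix}e^{-i\omega S_a\sigma_3}+O(\epsilon e^\Lambda).
\end{align}
The bound is uniform when an end point moves toward the horizon, since $V$ is integrable there.

A path can also start at the boundary. In the variable $|\omega|S$, the term $v$ is an analytic perturbation of size $|\omega|^{-2}$. At $|S|=1/|\omega|$, $\psi_B$ therefore equals $\Gamma(1+\mu)(2/\omega)^\mu\sqrt S J_\mu(\omega S)$ up to a relative error of this size, and $\psi_A=O(|\omega|^\mu)$. We apply \eqref{eq:gronwall} from there on. If the first direction obeys \eqref{eq:angle}, then \eqref{eq:U} holds for $\psi_B$ as if it started at $S=0$ as the free wave
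\begin{align}\label{eq:start}
N\cos(\omega S-\delta),\qquad N=\frac{\Gamma(1+\mu)}{\sqrt\pi}\Big(\frac2\omega\Big)^{\mu+\frac12},\qquad \delta=\frac\pi2\Big(\mu+\frac12\Big).
\end{align}

\section{Spectral function}\label{sec:tail}

In this section, $v$ is even and $\mu$ is an integer, as for $d=4,6$. Let $0<\im T<b$ be the widest strip in which $V$ is holomorphic. By (ii), $0<b\leq\beta$. Conical points are isolated, so finitely many of them lie on the line $\im T=b$.

Define the polynomial $\rho_0(\omega)$ by writing the logarithm in $\psi_A$ as $-\frac2\pi\rho_0\,\psi_B\log S$. Under $S\to e^{-i\pi}S$,
\begin{align}
\psi_B\to e^{-2i\delta}\psi_B,\qquad \psi_A\to e^{-2i\delta}(\psi_A+2i\rho_0\psi_B).
\end{align}
For real $\omega$, consider the solution $g(S)=f_-(e^{-i\pi}S)$ in the strip. It behaves as $e^{i\omega S}$ at the left end. Let $\mathcal R$ be its coefficient of $f_-$ at the right end. Then
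\begin{align}
2i\omega\mathcal R=W[g,f_+]=2\mu\,e^{-2i\delta}|\mathcal A|^2\,(G_R-\bar G_R-2i\rho_0),
\end{align}
and \eqref{eq:rho} gives the exact relation $\mathcal R=e^{-2i\delta}(1-\rho_0/\rho)$.

We can also compute $\mathcal R$ from \eqref{eq:U}, along the line $\im T=b$ and passing below each conical point. There $\Lambda=O(1)$ and $|e^{\pm i\omega S}|=e^{\mp\omega b/2}$, so the error in $\mathcal R$ is $O(\epsilon e^{-\omega b})$. Comparing the two expressions,
\begin{align}\label{eq:tail}
\frac\rho{\rho_0}=1-2(-1)^\mu\sum_{\im T_c=b}\cos(\pi\nu_c)\,e^{i\omega T_c}+O(\epsilon e^{-\omega b}).
\end{align}

For the STU black brane, the first two steps of the Frobenius recursion give $\rho_0=\pi(\omega^2-k^2)^2/32$. The right half of the strip lies in $\Pi$, and the points on its edge are $T_1,T_2,-\bar T_1,-\bar T_2$, all with $\nu=\frac13$. Therefore, for all unequal charges and any fixed $k$,
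\begin{align}
\rho=\frac\pi{32}(\omega^2-k^2)^2\Big[1-2\,\re\big(e^{i\omega T_1}+e^{i\omega T_2}\big)+O\big(e^{-\omega b}/\omega\big)\Big].
\end{align}
At $k=0$, this is the beating tail of \cite{Oh}, now with an error bound.

\section{OPE convergence radius}\label{sec:OPE}

\subsection{Continuation along rays}

We define the \emph{star} as the set of $t$ for which $v$ is regular on the segment $[0,t/2]$. We show that $t^{2\mu+1}G_R(t)$ is holomorphic on it. Put $\omega=i\kappa$ and
\begin{align}\label{eq:m}
m(S,\kappa)=-\frac{\psi_A(S)}{\psi_B(S)},\qquad \partial_Sm=\frac{2\mu}{\psi_B^2}.
\end{align}
This is the correlator with a Dirichlet wall at $S$, which we allow to be complex. If the segment from $0$ to $S$ is regular and $\re(\kappa S)$ exceeds a large constant, Sec.~\ref{sec:reflect} gives
\begin{align}\label{eq:grow}
\psi_B=\frac{\Gamma(1+\mu)}{2\sqrt\pi}\Big(\frac2\kappa\Big)^{\mu+\frac12}e^{\kappa S}\big[1+O(\kappa^{-1})+O(e^{-2\kappa S})\big],\qquad \psi_A=O(\kappa^\mu e^{\kappa S}).
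\end{align}
So $m$ is holomorphic and polynomially bounded in this half-plane of $\kappa$. Since $f_+/\psi_B=\mathcal A\,(G_R-m)$, we also have $G_R=m(+\infty,\kappa)$ at large $\re\kappa$.

Let $t=|t|e^{i\alpha}\neq0$ be in the star. Choose $S_\pm=re^{i(\alpha\pm\vartheta)}$ with small $\vartheta$, such that $2r\cos\vartheta>|t|$ and $v$ is regular in the sector between them. From $\kappa_0=Ce^{-i\alpha}$ with large $C$, draw a ray $L_0$ in the direction $-\alpha$ and rays $L_\pm$ in the directions $-\alpha\mp\frac12(\pi+\vartheta)$. With $m_\pm=m(S_\pm,\kappa)$, define
\begin{align}\label{eq:glue}
\mathcal G(t)=\frac1{2\pi i}\Big[\int_{L_-}e^{\kappa t}m_-\,d\kappa-\int_{L_+}e^{\kappa t}m_+\,d\kappa+\int_{L_0}e^{\kappa t}(m_+-m_-)\,d\kappa\Big].
\end{align}
Each $m_\pm$ is holomorphic in the wedge between $L_0$ and $L_\pm$, and $e^{\kappa t}$ decays on $L_\pm$. Integrating \eqref{eq:m} along the arc from $S_-$ to $S_+$ gives $m_+-m_-=O(|\kappa|^{2\mu+1}e^{-2|\kappa|r\cos\vartheta})$ on $L_0$. So all three integrals converge, and $\mathcal G$ is holomorphic near $t$. It has three further properties.

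First, $\mathcal G$ is unchanged under small changes of the choices. When $\kappa_0$ moves, the three end-point terms cancel, and the rays can be turned by Cauchy's theorem. The derivative with respect to $S_-$ is proportional to $(\int_{L_-}-\int_{L_0})\,e^{\kappa t}\psi_B(S_-)^{-2}d\kappa$. The integrand is bounded by a power of $\kappa$ times $e^{\kappa(t-2S_-)}$. It decays on both rays, hence in the wedge between them, so the derivative vanishes. The same holds for $S_+$. Thus $\mathcal G$ continues analytically as we rotate a small $t$ and then move it outward.

Second, $\mathcal G=G_R$ for $t>0$. We start from $G_R(t)=\frac1{2\pi i}\int_{C-i\infty}^{C+i\infty}e^{\kappa t}G_R\,d\kappa$. To make the integrals converge, we divide by a high power $\kappa^n$ and apply $\partial_t^n$ at the end. On the upper half of the contour, we write $G_R=m_-+(G_R-m_-)$ and turn the first term to $L_-$. Integrating \eqref{eq:m} from $S_-$ to $r$ and on to $+\infty$ bounds the second term by $O(|\kappa|^{2\mu+1}e^{-2r\cos\vartheta\,\re\kappa})$ for $\re\kappa\geq C$ and $\im\kappa\geq0$. So we can turn it to $L_0$. Treating the lower half in the same way with $m_+$ gives \eqref{eq:glue}.

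Third, $t^{2\mu+1}\mathcal G$ is regular at $t=0$. Adding one polynomial in $\kappa$ to both $m_\pm$ does not change \eqref{eq:glue}. Under $S\to e^{2\pi i}S$, $m$ is multiplied by $e^{-4\pi i\mu}$ up to such a polynomial, so $t^{2\mu+1}\mathcal G$ is single valued. For small $t$, we take $r=|t|$ and measure $S$ and $1/\kappa$ in units of $|t|$. This extracts a factor $|t|^{-2\mu}$ from $m$, again up to a polynomial, and replaces $v$ by the bounded function $|t|^2v(|t|S)$. The estimates are then uniform and give $\mathcal G=O(|t|^{-2\mu-1})$.

Hence $t^{2\mu+1}G_R(t)$ is holomorphic on the whole star, and its Taylor series is the OPE.

\subsection{The end of a ray}

Suppose that a ray ends at a conical point $S_c$. Rotating $S$ and $\kappa$ oppositely, we may take $S_c>0$. By the first property, we can move $S_\pm$ past $S_c$ on its two sides, to nearby points with $\re S_\pm>S_c$. The integrals over $L_\pm$ are regular at $t=T_c$. For the third integral, let $\chi$ be the solution with $\chi(S_+)=0$ and $\chi'(S_+)=1$. Then
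\begin{align}
m_+-m_-=-\frac{2\mu\,\chi(S_-)}{\psi_B(S_+)\,\psi_B(S_-)},
\end{align}
where $\chi$ is continued on the side of $S_c$ that faces the boundary.

We use the path $S_+\to S_c\to S_-$. It is counterclockwise, its directions lie in $(-\pi,0)$, and $\arg\omega=\pi/2$, so \eqref{eq:U} applies with $\Lambda=\kappa(S_++S_--T_c)$. It gives $\chi(S_-)=-i\kappa^{-1}e^\Lambda[\cos(\pi\nu_c)+O(\epsilon)]$. With \eqref{eq:grow},
\begin{align}
m_+-m_-=\frac{4\pi i\mu}{\Gamma(1+\mu)^2}\Big(\frac\kappa2\Big)^{2\mu}e^{-\kappa T_c}\big[\cos(\pi\nu_c)+O(\epsilon)\big].
\end{align}
Integrating over $L_0$, we find that as $t\to T_c$ along the ray
\begin{align}\label{eq:sing}
G_R(t)=\frac{2\mu\,\Gamma(2\mu+1)}{4^\mu\,\Gamma(1+\mu)^2}\;\frac{\cos(\pi\nu_c)+o(1)}{(T_c-t)^{2\mu+1}} .
\end{align}

Therefore, the OPE radius is the smallest $|T_c|$ reached along a straight ray, provided that one of the nearest points has $\cos(\pi\nu_c)\neq0$. This condition holds at every zero of $w$, and for $d=4,6$ at every conical point. In these dimensions, the star is exactly the principal sheet of the OPE.

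\subsection{STU black brane}

By Schwarz reflection, continuing $R(T)$ along a ray in the first quadrant amounts to following a billiard path in $\Pi$ from $T=0$. A ray of slope greater than $b/a_1$ enters the vertical half-strip and moves up forever. The ray of slope $b/a_1$ ends at $T_1$. A ray of smaller slope passes below $T_1$ and meets only horizontal edges, so it keeps moving to the right. It ends at the corner $T_2$ if $a_2$ times its slope is an odd multiple of $b$. Otherwise it never ends.

The singularities of $t^5G_R(t)$ on the principal sheet are therefore exactly
\begin{align}\label{eq:list}
T_1,\qquad a_2+(2n+1)\,ib\quad\text{for } n=0,1,\ldots\text{ with }(2n+1)\,a_1<a_2,
\end{align}
and their images under $t\to-t$ and $t\to\bar t$. At each of them, \eqref{eq:sing} gives $G_R\simeq-\frac34(t-T_c)^{-5}$, the coefficient found for $T_1$ and $T_2$ in \cite{Oh}. The physical singularity contributes no point to this list.

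The point $n=0$ is $T_2$. The points with $n\geq1$ are new, and there can be arbitrarily many of them. To see this, take $q_1\to\infty$ at fixed $q_2,q_3$ with $q_2q_3<1$, which keeps $D'(1)>0$. Then $a_1\leq\pi\sqrt M\,|R_3|^{-3/2}=O(1/q_1)$. On the other hand, any fixed subinterval of $(-q_1,-q_2)$ contributes an amount of order $q_1^{-1/2}$ to $B$. So $a_2/a_1\to\infty$.

The nearest point in \eqref{eq:list} is $T_1$. Therefore, the OPE radius is $|T_1|$ for all $q_1>q_2>q_3\geq0$ and all $k$.

\subsection{AdS$_4$ black brane}

For $d=3$, negative $S$ corresponds to $R<-q_1$, where $P$ and $D$ are positive. So for all charges, the continued OPE is singular at the \emph{real} time
\begin{align}
T_1=-2\int_{-\infty}^{-q_1}\frac{\sqrt P}D\,dR .
\end{align}
For equal charges $q>0$, this is the unique nearest singularity. Indeed, $z=-1/(R+q)$ obeys $dz/dS=-p(z)$ with $p=1+Mz^3+Mqz^4$. Since $|p(z)|\leq p(|z|)$, reaching $z=\infty$ requires $|S|\geq\int_0^\infty dz/p=|T_1|/2$, with equality only along $z>0$.

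It remains to exclude an earlier return to $z=0$. Let $p(z_0)=2$ with $z_0>0$. Since $\re p>0$ for $|z|<z_0$, a ray must leave this disk before it can return, which requires $|S|\geq2\int_0^{z_0}dz/p$. This exceeds $|T_1|/2$, because $\int_0^{z_0}dz/p>z_0/2>\int_{z_0}^\infty dz/p$.

\section{QNM lines}\label{sec:QNM}

\subsection{The convex polygon}

In the strip $0\leq\im T\leq\beta$, we continue $V$ leftward from the horizon along each horizontal line, until we meet a singular point or the imaginary axis. Let $X$ be the set of singular points met. It contains $0$ and $i\beta$, and by (ii) it is symmetric under $T\to T^*=\bar T+i\beta$. Let $\Gamma$ be the right boundary of its closed convex hull. One can picture a string from $0$ to $i\beta$, pulled tight from the horizon side.

A point of $\Gamma$ is regular or conical, and in either case no other point of $X$ lies near it. So $\Gamma$ is a polygon, and it contains finitely many points of $X$. The directions of its sides increase from some $\alpha_0>0$ to $\pi-\alpha_0$.

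By (ii), $\tilde\psi_B(S)=\psi_B(S-i\beta/2)$ also solves \eqref{eq:wave}. Using $\psi_B=\frac\mu{i\omega}[\mathcal A(-\omega)f_+-\mathcal A(\omega)f_-]$ and $f_\pm(S-i\beta/2)=e^{\pm\beta\omega/2}f_\pm(S)$, we obtain
\begin{align}\label{eq:W}
W[\psi_B,\tilde\psi_B]=\frac{4i\mu^2}\omega\sinh\frac{\beta\omega}2\;\mathcal A(\omega)\,\mathcal A(-\omega).
\end{align}
Let $\omega=|\omega|e^{-i\theta}$ with $0\leq\theta\leq\pi$. Applying \eqref{eq:U} on the real axis shows that $\mathcal A(-\omega)$ is finite and nonzero at large $|\omega|$. Hence the large QNMs are the zeros of \eqref{eq:W} in this half-plane.

We carry $\psi_B$ along $\Gamma$, passing to the right of each singular point. Condition \eqref{eq:angle} holds for all $\theta$, with $\delta_0=\alpha_0$. On the last segment, the leading terms are
\begin{align}
\psi_B&\simeq\frac N2\Big[e^{-i\delta}e^{i\omega S}+\Big(e^{i\delta}+2ie^{-i\delta}\sum_c\cos(\pi\nu_c)e^{i\omega T_c}\Big)e^{-i\omega S}\Big],\nonumber\\
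\tilde\psi_B&\simeq Ne^{-2i\delta}\cos\big(\omega(i\beta/2-S)-\delta\big).
\end{align}
The sum runs over the singular points of $\Gamma$ other than its ends. The second line follows from \eqref{eq:start} and $S-i\beta/2=e^{-i\pi}(i\beta/2-S)$.

Convexity now controls the error. The function $|e^{i\omega T}|$ increases on the sides with direction below $\theta$ and decreases on the later ones. For the whole of $\Gamma$, we therefore have $e^\Lambda=O(|e^{\beta\omega/2}|\max_c|e^{i\omega T_c}|)$, where the maximum includes the ends. Uniformly in the lower half-plane,
\begin{align}\label{eq:master}
W[\psi_B,\tilde\psi_B]=\frac{i\omega N^2}2\,e^{\beta\omega/2}\Big[\sum_{T_c\in\Gamma\cap X}s_c\,e^{i\omega T_c}+O\big(\epsilon\max_c|e^{i\omega T_c}|\big)\Big].
\end{align}
Here $s_c=1$ at $T=0$, $s_c=e^{-2\pi i\mu}$ at $T=i\beta$, and $s_c=2e^{-i\pi\mu}\cos(\pi\nu_c)$ in between.

We assume $s_c\neq0$ at the corners, which is automatic for $d=4,6$. To a side from the corner $T_a$ to the corner $T_b=T_a+L$, we associate
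\begin{align}\label{eq:side}
F_L(\omega)=\sum_{T_c\in[T_a,T_b]}s_c\,e^{i\omega(T_c-T_a)} .
\end{align}
We use three classical facts about such sums \cite{Langer}. The zeros lie in a strip $|\im(\omega L)|<C$. A piece of this strip of length $\Omega$ contains $|L|\Omega/2\pi+O(1)$ zeros. Inside the strip, $|F_L|$ is bounded below outside disks of any fixed radius around the zeros.

Outside the strips of all sides, with $C$ large, one corner term in \eqref{eq:master} exceeds twice the sum of the others, so there is no large QNM. Inside the strip of $L$, the terms off that side are exponentially small, and the bracket is $e^{i\omega T_a}[F_L+O(\epsilon)]$. By Rouch\'e's theorem, the large QNMs correspond one to one to the large zeros of the $F_L$ with $\re(\omega L)>0$, and the distance between partners tends to zero. A side with no singular point in its interior gives
\begin{align}\label{eq:tower}
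\omega_n=\frac{(2n+1)\pi+i\log(s_b/s_a)}{T_b-T_a}+O(\epsilon).
\end{align}
Summing over the sides,
\begin{align}\label{eq:weyl}
\#\{\text{QNMs with }|\omega|<\Omega\}=\frac{{\rm length}(\Gamma)}{2\pi}\,\Omega+O(1).
\end{align}

As a check, for the BTZ black hole $\Gamma$ is the segment $[0,i\beta]$, with one singular point at $i\beta/2$ and $\nu=i\beta k/2\pi$. Then \eqref{eq:side} vanishes at $\omega=\pm k-\frac{2\pi i}\beta(2n+1+\mu)$, which is the known spectrum \cite{SS}.

\subsection{STU black brane}

By Sec.~\ref{sec:polygon}, $V$ is regular for $0<\im T<b$ and for $\re T>a_2$. So $\Gamma$ has the corners $0,T_2,T_2^*,i\beta$, and $T_3,T_3^*$ lie on its vertical side. For $q_3=0$, the last two merge into one point with $s_c=2$. In both cases, the large QNMs are
\begin{align}
\omega_n=\frac{(2n+1)\pi}{T_2}+O(1/n),
\end{align}
their mirror images $-\bar\omega_n$, and modes $\omega=-iy$ near the zeros of
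\begin{align}\label{eq:E}
E(y)=\cos h_2y+\cos h_3y=2\cos\frac{(h_2+h_3)y}2\cos\frac{Gy}2 .
\end{align}
These are the families of \cite{Oh}, and we have shown that there are no others, for any unequal charges and any $k$. The length of $\Gamma$ is $2|T_2|+2h_2$. With the optical times quoted in \cite{Oh} for its two examples, the leading term of \eqref{eq:weyl} at $\Omega=125$ is $79.5$ and $72.3$. The counts reported there add up to $79$ and $70$, including mirror images.

Rouch\'e's theorem would allow two nearby zeros of $E$ to move off the axis. In Appendix~\ref{app:imag}, we derive an exact quantization condition, which shows that all large modes of this family are purely imaginary. For $q_3=0$, it also proves the splitting formula of \cite{Oh}, with relative error $O(1/y)$.

\subsection{AdS$_7$ black brane}

Take $d=6$ with $q_1>q_2>0$. The physical singularity is $R=0$. Let $T_1$ and $T_2$ be the optical times of $R=-i\sqrt{q_1}$ and $R=-i\sqrt{q_2}$, reached through the fourth quadrant. In Appendix~\ref{app:7}, we show that $\Gamma$ bounds the convex hull of $0,T_1,T_2,T_2^*,T_1^*,i\beta$ and contains no other singular point. We also show that $\arg T_1<\arg T_2$ if the charges are nearly equal or small.

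When $\arg T_1<\arg T_2$, both points are corners, with $s_c=-1$. Up to mirror images and $O(1/n)$ corrections, \eqref{eq:tower} gives three families:
\begin{align}
\omega_n=\frac{2\pi n}{T_1},\qquad \omega_n=\frac{(2n+1)\pi}{T_2-T_1},\qquad \omega_n=-\frac{i(2n+1)\pi}{\beta-2\,\im T_2}.
\end{align}
The second family comes from interference between two singular points beyond the spacetime. Its direction tends to $-\pi/4$ as $q_2\to q_1$. When $\arg T_1>\arg T_2$, the first two families are replaced by $\omega_n=2\pi n/T_2$.

Therefore, the point of smallest phase does not determine all the complex QNM lines in AdS$_7$, and the physical singularity determines none of the lines.

\section{Conclusion and discussions}\label{sec:concl}

The three observables measure three domains on which the bulk potential is regular: a strip, a star, and the exterior of a convex polygon. For the STU black brane, we determined these domains for all unequal charges, and they do not depend on the momentum. The polygon also gives a simple way to read the geometry from the CFT. By \eqref{eq:weyl} and the argument before it, the direction and the density of each QNM line fix one side of $\Gamma$. Adding the sides in order gives the optical times of all its corners.

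Some questions remain. In AdS$_4$ and AdS$_7$, the OPE and QNM rules apply at all charges, but we identified the selected points only in the cases stated above. We did not treat the spectral tail in odd $d$, where the argument of Sec.~\ref{sec:tail} does not apply. If $\cos(\pi\nu_c)=0$, as at a return to the boundary in $d=3$, the leading reflection vanishes and the next order is needed. The half-amplitude term of $T_3$ proposed in \cite{Oh} is smaller than the error in \eqref{eq:tail}, so we do not test it. Finally, our bounds are not uniform in $k$. It would be interesting to extend the polygon to $k\propto\omega$ \cite{JR2,VV}, with turning points in place of singular points, and to coupled channels.

\appendix

\section{Imaginary QNMs of the STU black brane}\label{app:imag}

For $\omega=-iy$, the equation for $\phi=\psi/w$ is
\begin{align}
\partial_R(D\,\partial_R\phi)=\tfrac14\big(y^2P/D+k^2\big)\phi .
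\end{align}
It is real, and its finite singular points are the zeros of $D$. We continue $\psi_1\propto\psi_B$ and $\psi_2=f_-$ through the lower half $R$-plane, and form the Hermitian matrix
\begin{align}
-iD\,\big(\bar\phi_j\,\partial_R\phi_i-\phi_i\,\partial_R\bar\phi_j\big).
\end{align}
It takes a constant value $K_{ij}$ on $(R_-,1)$ and a constant value $K'_{ij}$ on $(R_3,R_-)$. On the first interval, $\phi_2$ has a constant phase, so $K_{22}=0$. There $\bar\psi_B=\tilde\psi_B$, so $K_{11}$ is proportional to \eqref{eq:W}, and the QNM condition is $K_{11}=0$.

The solutions $\overline{\phi_j(\bar R)}$, continued through the two intervals, differ by the monodromy around $R_-$. The exponents there are $\pm h_3y/2\pi$. Hence $K^{-1}K'$ has determinant $1$ and trace $2\cos h_3y$, that is,
\begin{align}\label{eq:dettr}
\Big|\frac{K'_{12}}{K_{12}}\Big|^2=1+\frac{K'_{11}K'_{22}}{|K_{12}|^2},\qquad
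\frac{K_{11}K'_{22}}{2|K_{12}|^2}=\re\frac{K'_{12}}{K_{12}}-\cos h_3y .
\end{align}

We estimate each entry on a convenient edge of $\Pi$. By \eqref{eq:U}, a suitably normalized $\psi_1$ is $e^{yS}(1+O(1/y))$ along regular paths on which $\re S$ does not decrease. Likewise, $\psi_2=e^{-yS}(1+O(1/y))$ along regular paths from the horizon on which $\re S$ does not increase. We evaluate $K_{12}$ on $\im T=\beta/2$ and $K'_{12}$ on $[T_1,T_2]$, where $w^2$ has the opposite sign. We evaluate $K'_{11}$ on the edge above $T_1$ and $K'_{22}$ on $[T_2,T_3]$. On these two edges, the phase of the relevant solution decreases as $R$ increases. Up to factors $1+O(1/y)$,
\begin{align}
K_{12}=iy\,e^{iy\beta/2},\quad K'_{12}=-iy\,e^{iyb},\quad K'_{11}=-y\,e^{ya_1},\quad K'_{22}=-y\,e^{-ya_2}.
\end{align}
Writing $K'_{12}/K_{12}=-Ae^{-i\Phi}$, we obtain from \eqref{eq:dettr} the exact condition
\begin{align}\label{eq:exact}
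A\cos\Phi+\cos h_3y=0,\qquad A^2=1+e^{-By}\big(1+O(1/y)\big),\qquad \Phi=h_2y+O(1/y).
\end{align}
In particular, $A>1$ at large $y$.

Suppose that infinitely many modes $\omega_n$ of this family had $\re\omega_n\neq0$, and let $y_n=-\im\omega_n$. The zeros of $E$ are real, so $\omega_n$ and $-\bar\omega_n$ approach each other. Both factors in \eqref{eq:E} must then tend to zero at $y_n$. Along a subsequence,
\begin{align}
E(y_n+x)\to\sigma\,(\cos h_2x-\cos h_3x),\qquad\sigma=\pm1 .
\end{align}
So $\sigma$ times the left side of \eqref{eq:exact} is negative at $y_n\pm x$, for a small fixed $x$. It is at least $A-1>0$ at a point in between where $\cos\Phi=\sigma$. This gives two imaginary QNMs near $\omega_n$, and hence four QNMs where Rouch\'e's theorem allows two. Therefore, all but finitely many modes are purely imaginary.

For $q_3=0$, we have $h_3=0$, and \eqref{eq:exact} becomes $\Phi=(2n+1)\pi\pm\arctan\sqrt{A^2-1}$. The ratio $K'_{12}/K_{12}$ continues to $|\im y|\leq1$ with the same estimate, so Cauchy's formula gives $\Phi'=G+O(1/y)$. Each pair is therefore split by
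\begin{align}
\Delta y=\frac2G\,e^{-By/2}\big(1+O(1/y)\big).
\end{align}

\section{The polygon in AdS$_7$}\label{app:7}

Here $D$ is convex on the real axis, with real zeros $1$ and $R_-\in(0,1)$. We can write $D=(R^2-sR+R_-)(R^2+sR+n)$ with $s=1+R_-$. The only zero in the lower half-plane is $R_*=-s/2-i\upsilon$, with $\upsilon>0$ and $|R_*|^2=n$. In terms of $\zeta=\sqrt{P/MR}$,
\begin{align}\label{eq:dT}
dT=-\frac{dR}{\sqrt M\,(\zeta-1/\zeta)} .
\end{align}
The points $-i\sqrt{q_1}$ and $-i\sqrt{q_2}$ divide the negative imaginary axis into segments $I_1,I_2,I_3$, ordered and oriented from $-i\infty$ to $0$.

\subsection{The fourth quadrant}

Seen from the fourth quadrant, $\arg\zeta=-\frac{3\pi}4,-\frac\pi4,\frac\pi4$ on $I_1,I_2,I_3$. With $\varphi=\arctan|\zeta|^2\in(0,\frac\pi2)$, eq.~\eqref{eq:dT} gives
\begin{align}\label{eq:dir}
\arg dT=-\frac\pi4+\varphi\ \text{ on }I_1,\qquad \frac\pi4-\varphi\ \text{ on }I_2,\qquad \frac{3\pi}4+\varphi\ \text{ on }I_3 .
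\end{align}
Hence $I_1\cup I_2$ is mapped to a graph over the real $T$ axis, and $0<\re T_1<\re T_2$. The part over $[0,\re T_1]$ is strictly concave, because $|\zeta|$ decreases along $I_1$. The images of $I_3$ and of $[0,R_-)$ lie to the left of $T_2$.

Two curves of constant $\re T$ leave $-i\sqrt{q_2}$ into the quadrant, one downward and one upward. The only possible end points are on $R>1$ and on $(R_-,1)$, respectively. As in Sec.~\ref{sec:polygon}, these curves cut off two regions, which are mapped conformally onto the region under the graph and onto the half-strip $\re T>\re T_2$, $0<\im T<\beta/2$. In particular, $0<\im T_2<\beta/2$, and $V$ is regular on the open segments $(0,T_1)$ and $(T_2,T_2^*)$.

\subsection{The third quadrant}

The chord from $T_1$ to $T_2$ lies partly above the graph. To cover it, we show that $V$ is regular on every vertical line with $\re T_1<\re T<\re T_2$. Such a line is a trajectory of the flow
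\begin{align}
\frac{dR}{d\,\im T}=-i\sqrt M\,(\zeta-1/\zeta),
\end{align}
which starts on $R>1$ and crosses $I_2$.

We continue $\zeta$ through $I_2$ into the third quadrant. Then $\arg\zeta=\frac\pi4,-\frac\pi4,-\frac{3\pi}4$ on $I_1,I_2,I_3$, and $\arg\zeta=-\frac\pi2$ on $R<0$. So the flow enters this quadrant through $I_2$ and $I_3$, leaves through $I_1$, and is tangent to the real axis. By the maximum principle, $-\frac{3\pi}4<\arg\zeta<\frac\pi4$ inside, so $\zeta(R_*)=+1$. Using $\zeta-1/\zeta=D/MR\zeta$ and $D'(R_*)=2i\upsilon(n-R_-+2sR_*)$, the linearized flow at $R_*$ has the growth rate
\begin{align}
\re\frac{-iD'(R_*)}{\sqrt M\,R_*}=\frac{\upsilon s}{\sqrt M}\Big(3+\frac{R_-}n\Big)>0 .
\end{align}
Thus $R_*$ is a source. Everywhere else the flux, measured by the closed form $\re dT$, is conserved.

Suppose that a trajectory from $I_2$ ended at $0$, $-i\sqrt{q_1}$, $-i\sqrt{q_2}$ or $\infty$ before leaving the quadrant. It would cut off a region that does not border $I_1$. This region would have inflow, but no outflow and no sink, which is impossible. So the trajectory either stays in the quadrant for all $\im T$, or crosses $I_1$. In the second case, it follows a vertical curve under the graph back to $R>1$, and by Schwarz reflection it is periodic. In both cases, it meets no singular point.

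Therefore, $V$ is regular on and below the lower convex hull of $0,T_1,T_2$, except at these points. Together with the half-strip and the symmetry $T\to T^*$, this gives the polygon stated in Sec.~\ref{sec:QNM}.

Finally, $|\zeta|^2\leq(q_1-q_2)\sqrt{q_1}$ on $I_2$, so \eqref{eq:dir} gives
\begin{align}
\frac\pi4-(q_1-q_2)\sqrt{q_1}\leq\arg(T_2-T_1)<\frac\pi4 .
\end{align}
Also by \eqref{eq:dir}, $\arg T_1<\pi/4$. This phase is continuous in the charges, and the strict inequality persists at $q_1=q_2$, including zero charge. Hence $\arg(T_2-T_1)>\arg T_1$, that is, $\arg T_1<\arg T_2$, whenever the charges are nearly equal or small.

\end{document}
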